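\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{On Peeling Convex Hulls in Any Fixed Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show how to maintain the convex hull of $n$ points under deletions, in any
fixed dimension, at a cost nearly proportional to the number of facets that
appear. If this number is $f$ and the coordinates are integers of $L$ bits,
the total time is $(n+f)L^{O(d)}$. The algorithm is deterministic and on-line,
and the order of the deletions is arbitrary.

The same bound holds for computing all the convex layers. For $L=O(\log n)$ it
is linear up to logarithmic factors, whereas the previous bound contains a term
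$n^{2-\gamma}$, with $\gamma$ tending to zero as the dimension grows.
Insertions alone can be handled as quickly. Mixing them with deletions at this
cost would solve Hopcroft's problem in near-linear time.
\end{abstract}

\section{Introduction}

The convex layers of a point set are obtained by removing the vertices of its
convex hull again and again. Computing them is an old problem of computational
geometry, and it is the standard application of convex hull maintenance under
deletions.

In dimension $d$, a hull may have anything from $d+1$ to
$\Theta(n^{\lfloor d/2\rfloor})$ facets, so an algorithm should pay only for the
facets that it creates. The obstacle comes from the interior points. When a
vertex disappears, some of them may reach the boundary, and these must be found
without looking at all the others.

\medskip\noindent{\bf Definitions and notation}

The dimension $d\ge2$ is fixed, and constants may depend on it. The input
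consists of $n$ points with integer coordinates of absolute value at most $2^L$,
where $L\geq 2$; hence $\log n=O(L)$. The points are in general position: no $d+1$
of them lie on a hyperplane. The notation $\Ot$ hides a factor $L^{O(d)}$.

We write $P$ for the current set, which always has at least $d+1$ points, and
$K=\conv(P)$. To {\em maintain} $K$ is to store its facets and their
adjacencies. A {\em deletion} removes one point of $P$, and a {\em peeling}
removes all the vertices of $K$ at once. For a sequence of operations, $f$ is the
number of initial facets plus the number of facets created by the operations. A
peeling is one operation: the hulls that would be met by removing its vertices
one at a time are not counted in $f$.

\medskip\noindent{\bf Previous related work}

In the plane, the layers \cite{Chaz} and any sequence of deletions \cite{HS} can
be processed in $O(n\log n)$ time. In dimension three, the layers are obtained
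in $n\log^{O(1)}n$ time from Chan's dynamic structure \cite{Chan10,Chan19}; see
also Wang \cite{Wang}.

For $d\ge4$, the best result we know of is also due to Chan \cite{Chan96}. It
gives the vertices of all the layers in $O(n^{2-\gamma})$ time for any
$\gamma<2/(\lfloor d/2\rfloor^2+1)$, which is about $n^{8/5}$ in dimensions four
and five. Dynamic halfspace range searching \cite{AM} has polynomial overhead in
these dimensions. Randomized dynamic hull algorithms \cite{CMS} are analyzed
for updates in random order. Update times that depend on the number of changes
were obtained for insertions in planar Voronoi diagrams of sites in convex
position \cite{ABIL}, and were asked for more generally in \cite{AIKLZ}.

For a single hull, Seidel's shelling algorithm takes $O(n^2+f\log n)$ time
\cite{Sei}. The quadratic term can be reduced (see \cite{Chan96}), and
near-linear bounds are known for $d=4$ and $d=5$ \cite{CSY,AR}. All these results
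allow real coordinates. Bounded precision was exploited by Miller and Sheehy
\cite{MS}, who construct a Delaunay triangulation in $O(f\log n\log\Delta)$ time
for points of spread $\Delta$. In a Delaunay triangulation every point is a
vertex, and Devillers \cite{Dev} showed that a vertex can then be deleted by
shelling, in logarithmic time per change.

\medskip\noindent{\bf Overview}

We maintain the hull under any sequence of deletions and peelings, or any
sequence of insertions, in $\Ot(n+f)$ total time (Theorem~\ref{main}). In
particular, for coordinates of polylogarithmic length, the convex layers are
computed in polylogarithmic time per facet in every fixed dimension. The
case of arbitrary real coordinates remains open.

Section~\ref{algo} gives the algorithm. A vertex is removed by shelling
\cite{BM,Sei,Dev}, and the interior points are represented by a few
{\em guards} under each facet. Section~\ref{loc} gives the dynamic point location
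structure that the algorithm needs. Section~\ref{ana} contains the amortized
analysis, and Section~\ref{low} the reduction from Hopcroft's problem.

Distances are measured by Thompson's metric \cite{Tho} and by Macbeath regions.
Hierarchies of such regions were introduced for static, approximate membership
queries by Arya, da Fonseca and Mount \cite{AFM} and by Abdelkader and Mount
\cite{AbM}. The link between this geometry and the face numbers of a polytope is
studied by Vernicos and Walsh \cite{VW}. We prove the few properties that we use.

\section{Deletion algorithm\label{algo}}

\subsection{Hidden points, and a slow algorithm\label{setup}}

A rational number, vector or equation is {\em short} if it is written with
$O(L)$ bits. A nonzero short number has absolute value at least $2^{-O(L)}$.
Given a short point $x$ and a constant $c$, let $\tau=2^{-c'L}$ for a large
constant $c'$. The short point $x+(\tau,\tau^2,\dots,\tau^d)$ avoids every
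hyperplane with integer coefficients of $cL$ bits, and is on the same side as
$x$ of those that miss $x$. We call this {\em perturbing} $x$.

Let $Z$ be the vertex set of a short simplex containing the input in its
interior, perturbed so that the input and $Z$ together are in general position.
Points of $Z$ will sometimes be added to $P$. We place the origin at a perturbed
interior point of $K$. It then lies on no hyperplane spanned by $d$ of our
points. Moreover, the line through the origin and one of our points $v$ never
meets two such hyperplanes $H,H'$ at a common point other than $v$. Indeed,
otherwise the origin would lie in $H$, in $H'$, or in the short hyperplane spanned
by $v$ and $H\cap H'$.

Let $Q=\{u: u\cdot x\le1\text{ for all }x\in K\}$ be the polar of $K$, and let
\[ \varphi(x)=\max_{u\in Q}u\cdot x=\min\{t\ge0: x\in tK\}. \]
The cones spanned by the facets cover $\R^d$. On the cone of a facet $F$ we have
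$\varphi(x)=u_F\cdot x$, where $u_F\cdot x=1$ is the equation of $F$. To
{\em locate} $x$ is to find a cone containing it, and this gives $\varphi(x)$.
We write $\sigma_F=\conv(F\cup\{0\})$.

A point of $P$ is {\em hidden} if it is not a vertex. We could store each hidden
point with the facet whose cone contains it, and examine it whenever that facet
is destroyed. But a single cone may contain most of the points, and they may be
examined many times before any of them becomes a vertex. We will keep this scheme,
with guards in place of the hidden points.

\subsection{Shelling\label{shell}}

To delete a vertex $v$, we slide it toward the origin. Let $P'=P\setminus\{v\}$,
$K'=\conv(P')$, and
\[ K_h=\conv(P'\cup\{v/h\}),\qquad h\ge1 . \]
Write $\varphi_h$ for the function $\varphi$ of $K_h$. Scaling $v$ does not
change any positive span, so the origin is interior to each $K_h$. Hence $K_h$
shrinks as $h$ grows. The cone of a facet stays fixed for as long as the facet
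exists.

The boundary of $K_h$ consists of the facets of $K'$ that are invisible from
$v/h$, and of the simplices joining $v/h$ to its horizon. It changes only at the
{\em critical} values of $h$, when $v/h$ crosses the hyperplane of a facet $G$ of
$K'$. An invisible facet is a facet of $K_h$, so it has the origin on its inner
side and remains invisible. Thus, at a critical value, $G$ becomes invisible: it
is one of the facets created by the deletion. By the choice of the origin, the
critical values are distinct.

At such a value, the only degenerate facet of $K_h$ is $\conv(G\cup\{v/h\})$.
Any $d$ of its $d+1$ points are affinely independent, again by the choice of the
origin, so they have exactly two triangulations. By continuity, the boundary
complexes just before and just after both triangulate $\partial K_h$. Only the
second contains $G$, so they differ by exchanging the two triangulations. This is
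a {\em flip}, as in \cite{ES}, and it changes $O(1)$ facets.

If the old triangulation of the degenerate facet has several simplices, two
adjacent facets have become coplanar. Following \cite{Dev}, we call a pair of
adjacent facets, at least one of which contains $v$, an {\em ear}. Its {\em key}
is the future value of $h$, if there is one, that makes the two facets coplanar.
If the old triangulation is a single simplex, a hidden point has reached the
boundary. Conversely, neither event can occur between two critical values.

Finally, $v/h$ enters $K'$ if and only if the origin is interior to $K'$. The
last flip then removes $v$. If $v/h$ never enters $K'$, we say that the deletion
{\em fails}. We have shown the following.

\begin{lemma}\label{flips}
The deletion of $v$ performs at most one flip for each facet of $K'$ that is not
a facet of $K$. The next flip occurs when the key of an ear is reached, or when a
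hidden point reaches the boundary, whichever comes first.
\end{lemma}

\subsection{Alarms}

Let $x$ be a short interior point of $K_h$. We want to know when it reaches the
boundary. Locate $x$, and write it as a nonnegative combination of the unscaled
vertices of the facet found. Let $b$ be the coefficient of $v$ (zero if $v$ is
absent) and $a$ the sum of the other coefficients. Then
\[ \varphi_t(x)\le a+bt\quad\text{for all }t\ge1,\qquad\text{with equality at }t=h .\]
If $b=0$, the point stays inside throughout the deletion. Otherwise it stays
inside before the value $h'=(1-a)/b$, for which we set an {\em alarm}. When the
alarm goes off, we locate $x$ again. Either $\varphi_{h'}(x)=1$, or we obtain new
coefficients $a',b'$ and repeat. We call this {\em watching} $x$.

This is Newton's method, and Radzik's argument \cite{Rad} applies. Let
$s=1-\varphi_h(x)$ and $s'=1-\varphi_{h'}(x)$, so that $h'-h=s/b$. The inequality
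$a'+b'h\ge\varphi_h(x)$ becomes
\[ \frac{s'}{s}+\frac{b'}{b}\le1 ,\qquad\text{whence}\qquad s'b'\le sb/4 . \]
Each alarm value is determined by $x$ and one facet, so it is short. The
successive products $sb$ are therefore short as well.

\begin{lemma}\label{alarms}
Watching a short point during a deletion takes $O(L)$ locations, and detects the
first value of $h$ at which the point is on the boundary.
\end{lemma}

\subsection{Comparing affine functions\label{ratio}}

For affine functions $g,g'$ that are positive on the polytope $Q$, let
\[ \rho(g,g')=\max_{u\in Q}\max\left\{\frac{g(u)}{g'(u)},\frac{g'(u)}{g(u)}\right\}.\]
We have $\rho(g,g'')\le\rho(g,g')\rho(g',g'')$; the logarithm of $\rho$ is
Thompson's metric.

Fix $g_0$, and give the $(d+1)$-dimensional space of affine functions the norm
$\max_Q|g|/g_0$. A function with $\rho(g,g_0)\le\lambda$ has norm at most
$\lambda$. If two such functions have $\rho(g,g')>\mu>1$, their distance exceeds
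$(\mu-1)/\lambda$. Comparing the volumes of balls gives the next lemma.

\begin{lemma}\label{packing}
A family of functions with $\rho(g,g_0)\le\lambda$, and with $\rho(g,g')>\mu>1$
for any two members, has at most $(1+2\lambda^2/(\mu-1))^{d+1}$ members.
\end{lemma}

Now cut a $d$-simplex into at most $(m+1)^{d+1}$ closed {\em pieces}, by confining
each barycentric coordinate to one of the intervals
\[ [0,2^{-m}],\ [2^{-m},2^{-m+1}],\ \dots,\ [1/2,1]. \]
Each piece is a polytope with $O(1)$ vertices. Two points $x,y$ of a piece have
barycentric coordinates satisfying $x_i\le2y_i+2^{-m}$. Summing over $i$ gives:

\begin{lemma}\label{pieces}
Suppose that a function $g_x$ on $Q$ depends affinely on the point $x$ of the
simplex, and that $0\le g_x\le M$. If $x$ and $y$ lie in the same piece, then
$g_x\le2g_y+(d+1)2^{-m}M$.
\end{lemma}

\subsection{Clusters and guards\label{clusters}}

The hidden points are partitioned into {\em clusters}. When a hidden point is
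deleted, we only mark it. It leaves $P$ but stays in its cluster, and it is
discarded as soon as it forms a cluster by itself.

Clusters are measured in a {\em reference polytope} $B$. This is the current
polytope $K_h$, except during a peeling (Section~\ref{ops}). As long as the
origin is unchanged, $B$ only shrinks. For $p$ interior to $B$, let
$s_p(u)=1-u\cdot p$, a positive function on the polar of $B$, and let
\[ \|e\|_p=\max_u\frac{|u\cdot e|}{s_p(u)} , \]
where $u$ ranges over that polar. The unit ball of this norm is
$\{e:p\pm e\in B\}$, the Macbeath region of $p$ translated to the origin. Directly
from the definition,
\begin{equation}\label{near}
\|q-p\|_p\le\tfrac12\quad\Longrightarrow\quad
\rho(s_p,s_q)\le2\ \text{ and }\ \tfrac12\|\cdot\|_p\le\|\cdot\|_q\le2\|\cdot\|_p ,
\end{equation}
and such a point $q$ is interior to $B$.

\paragraph{Frames}
In a cluster $C$, choose any point $p_0$. Then choose $p_i\in C$ farthest from
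the affine hull of $p_0,\dots,p_{i-1}$, until this affine hull contains $C$. This
takes $O(|C|)$ operations. Let $e_i=p_i-p_0$, and write a point of $C$ as
$p=p_0+\sum c_ie_i$. Projecting on the $i$th Gram--Schmidt direction gives
$|c_i|\le1+\sum_{j>i}|c_j|$, and so
\begin{equation}\label{frame}
\sum|c_i|\le2^d .
\end{equation}

Set $\Lambda=2^{d+2}$ and $\eta=1/(8\Lambda^2)$. The {\em guards} of $C$ are the
short points $p_0\pm\Lambda e_i$. A cluster of one point is its own guard. The
algorithm keeps all guards in $B$.

Suppose $|C|\ge2$. Then $p_0$ is interior to $K_h$. Otherwise a facet hyperplane
through $p_0$ would contain $p_0\pm\Lambda e_1$, and thus $p_1$. It also contains
$d-1$ vertices other than $v/h$, which contradicts general position. During a
peeling, $B$ will be the intersection of $K_h$ with an earlier hull having $p_0$
in its interior, so $p_0$ is interior to $B$ in all cases. As the guards are in
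$B$, we have $\|e_i\|_{p_0}\le1/\Lambda$, and (\ref{frame}) gives
\begin{equation}\label{member}
\|p-p_0\|_{p_0}\le1/4\qquad\text{for all }p\in C .
\end{equation}
Thus a hidden point can reach the boundary only when it is alone in its cluster.

A cluster is {\em fresh} if $\|e_i\|_{p_0}\le\eta$ for all $i$. The guards of a
fresh cluster of interior points are interior to $B$. A cluster is {\em stale} if
$\|e_i\|_{p_0}>1/(2\Lambda)$ for some $i$, that is, if one of the points
$p_0\pm2\Lambda e_i$ is outside $B$. A cluster of several points with a guard on
the boundary is stale. A single point is never stale.

\paragraph{Splitting}
To split a stale cluster, partition it by a grid of side $\eta/d$ in the
coordinates $c_i$. By (\ref{frame}) there are $O(1)$ parts. The difference $e$ of
two points in one part has $\|e\|_{p_0}\le\eta/\Lambda$. By (\ref{near}) and
(\ref{member}), all the parts are fresh.

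\paragraph{Merging}
Merging takes place between operations, when $B=K$. We are given clusters that
are not stale, each with a guard in the same simplex $\sigma_F$. We go through all
their points, keeping a list of centers. A point $p$ joins a center $r$ such that
$\rho(s_p,s_r)\le1+\eta/4$; if there is none, it becomes a center. Each
comparison takes two locations, because $s_p\le\lambda s_r$ on $Q$ if and only if
$\varphi(\lambda r-p)\le\lambda-1$.

The points that joined a center $r$ form a new cluster. Their differences have
$\|\cdot\|_r$-norm at most $\eta/2$, so the cluster is fresh by (\ref{near}).

Let us count the centers. If $p$ belongs to one of the given clusters and $x$ is
a guard of that cluster, then $\|x-p_0\|_{p_0}\le1/2$. Thus
$\rho(s_p,s_x)\le4$, by (\ref{near}) and (\ref{member}). Guards are short and
interior, so $s_x\ge2^{-O(L)}$ on $Q$, and $s_y\le2^{O(L)}$ for all $y\in K$. By
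Lemma~\ref{pieces}, with a suitable $m=O(L)$, two guards $x,y$ in the same piece
of $\sigma_F$ have $\rho(s_x,s_y)\le3$. Lemma~\ref{packing}, with $\lambda=12$,
now allows $O(1)$ centers for each piece.

\begin{lemma}\label{merge}
A split produces $O(1)$ fresh clusters. A merge produces at most $T_0$ fresh
clusters, where $T_0=O(L^{d+1})$ does not depend on the number of clusters merged.
\end{lemma}

\paragraph{Cleaning}
Between operations, each guard is stored with one facet whose cone contains it.
The {\em class} of a cluster $C$ is $\lfloor\log_2|C|\rfloor$. Let $T=4T_0$.
To {\em clean}, we apply the following rule for as long as possible. If a facet
stores guards of $T$ distinct clusters of one class, take these $T$ clusters. If
one of them is stale, split it; otherwise merge them all. Remove the old guards,
then locate and store the new ones.

We show in Section~\ref{amort} that cleaning terminates. There are $O(L)$
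classes, so afterwards each facet stores $\Ot(1)$ guards.

\subsection{Deletion in a convex hull\label{ops}}

The procedure below removes a vertex $v$ while watching a set $W$ of guards. Each
flip also updates the ears in the queue and the location structure. When a guard
disappears, so does its alarm.

\begin{quote}
\begin{tabbing}
\quad\=\quad\=\quad\=\kill
{\bf Algorithm} {\em Remove}$(v,W)$\\
\>$h\leftarrow1$; queue the ears around $v$ and the alarms of $W$;\\
\>{\bf while} $v$ is a vertex {\bf do}\\
\>\>{\bf if} the queue is empty {\bf then} stop and report failure;\\
\>\>extract the first event, alarms before ears in case of a tie;\\
\>\>$h\leftarrow$ the value of this event;\\
\>\>{\bf if} it is an ear {\bf then} flip;\\
\>\>{\bf else} locate its guard $x$;\\
\>\>\>{\bf if} $\varphi_h(x)<1$ {\bf then} set the next alarm of $x$, if any;\\
\>\>\>{\bf else if} $x$ is a cluster of one point {\bf then} flip, making it a vertex;\\
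\>\>\>{\bf else} split the cluster of $x$ and watch the new guards.
\end{tabbing}
\end{quote}

To delete a vertex $v$, we let $W$ be the set of guards stored with the facets
containing $v$. The other guards have $b=0$, so they stay inside, and their facets
survive. By Lemma~\ref{alarms} no guard leaves the polytope. By (\ref{member}) no
hidden point reaches the boundary unnoticed. By Lemma~\ref{flips} the flips are
therefore the right ones. The rule for ties ensures that all guards are interior
at the end. We then locate and store the watched guards, and clean.

\medskip\noindent{\bf Peeling}
We discard all the vertices and facets of the current hull $K_{\rm old}$, together
with its location structure, but we keep the clusters. We add $Z$ to the
remaining points, so that their hull is the simplex $\conv(Z)$. We then remove the
$d+1$ points of $Z$ one after the other, watching all the guards. Finally we locate
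and store all the guards, and clean.

During these removals, the reference polytope is $B=K_{\rm old}\cap K_h$. It
shrinks from $K_{\rm old}$ to the next layer, and it contains all the guards. We
never have to compute it, because splitting does not refer to $B$.

\medskip\noindent{\bf Choosing the origin}
At the start, and after each failure, we begin a new {\em epoch} with the points
that remain after the current operation. We compute a frame of this whole set, and
place the origin at the perturbed centroid of the simplex $p_0\dots p_d$. Each
point forms its own cluster. We build the hull by removing $Z$ as above, with
$B=K_h$. This cannot fail, since the origin is interior to the final hull.

\medskip\noindent{\bf Insertions}
For a sequence of insertions only, we choose the origin once, inside the first
$d+1$ points. Its perturbation is valid for all future points, as they have $L$
bits. No clusters are needed. We locate each new point $v$, and ignore it if
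$\varphi(v)<1$. Otherwise we run Section~\ref{shell} backwards, from
$h=\varphi(v)$ down to $h=1$. The first flip subdivides the located facet. At each
later flip, $v/h$ and the points of $G$ are all vertices, so the flip is announced
by an ear. There is one flip for each destroyed facet.

\section{Point location\label{loc}}

\subsection{Short queries}

We use the following theorem of Frank and Tardos \cite{FT}. Given
$x\in\mathbb Q^d$ and a positive integer $N$, one can find in polynomial time an
integer vector $q$ with $\|q\|_\infty\le2^{4d^3}N^{d(d+2)}$, such that $w\cdot q$
and $w\cdot x$ have the same sign for every integer vector $w$ with $\|w\|_1<N$.

Our cones are bounded by hyperplanes with short integer normals. Given a query
$x\ne0$, we apply the theorem with a sufficiently large $N=2^{O(L)}$, and perturb
the result. We then scale it by $2^{-O(L)}$, so that it lies in a ball around the
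origin contained in all our polytopes. The resulting point $q$ is on the boundary
of no cone, and any cone containing $q$ contains $x$. The number of bits of $q$ is
$O(L)$, {\em with a constant that does not depend on $x$}. It suffices to locate
such points $q$.

\subsection{Locating among some of the facets\label{static}}

Fix a simplicial polytope $K_h$, with $h$ short, and any set $\mathcal F$ of its
facets. We drop the index $h$. We want a structure that finds $F\in\mathcal F$ with
$q\in\sigma_F$, if there is one.

For $x\in K$ and $u\in Q$, let $b_x(u)=\varphi(x)-u\cdot x$. This affine function
of $u$ has minimum $0$ on $Q$, and it is bounded by some $M=2^{O(L)}$. It depends
affinely on $x$ within each $\sigma_F$. For $0\le j\le J$, put
\[ \varepsilon_j=2^{-j}M,\qquad \rho_j(x,y)=\rho(b_x+\varepsilon_j,\ b_y+\varepsilon_j). \]
Then
\begin{equation}\label{levels}
\rho_0\le2\qquad\text{and}\qquad\rho_j\le\rho_{j+1}\le2\rho_j .
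\end{equation}
The numbers $b_q(u_F)$ are short. We choose $J=O(L)$ so that each of them is
either zero or larger than $2^{10}\varepsilon_J$.

Cut every $\sigma_F$, for $F\in\mathcal F$, into pieces, with $m=O(L)$ such that
$(d+1)2^{-m}M\le\varepsilon_J$. By Lemma~\ref{pieces}, two points of one piece have
$\rho_j\le2$ for all $j$. Choose a vertex of each piece as its {\em sample}.

At each level $j$ we select some samples as {\em leaders}, with $\rho_j>2$ between
any two of them. We assign every piece to a leader that is within $\rho_j\le2$ of
its sample. Level $0$ has one leader. This resembles a navigating net \cite{KL},
except that the metric changes with the level and will not be available at query
time.

The {\em region} of a leader $y$ is the convex hull of its pieces. We claim that
\begin{equation}\label{region}
\rho_j(w,y)\le16\qquad\text{for every $w$ in the region of $y$.}
\end{equation}
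Write $w=\sum\mu_ix_i$ as a convex combination of points of these pieces, and let
$g=\sum\mu_i(b_{x_i}+\varepsilon_j)$. Since $\rho_j(x_i,y)\le4$, we have
$\rho(g,b_y+\varepsilon_j)\le4$. Also $g=b_w+\varepsilon_j+\delta$, where
$\delta=\sum\mu_i\varphi(x_i)-\varphi(w)$ is a nonnegative constant. Evaluating at a
zero of $b_y$ gives $\delta\le3\varepsilon_j$. Hence
$\rho(g,b_w+\varepsilon_j)\le4$, and (\ref{region}) follows.

The {\em successors} of a leader $y$ of level $j$ are the leaders $z$ of level
$j+1$ with $\rho_j(y,z)\le2^{12}$. By (\ref{levels}) and Lemma~\ref{packing}, each
leader has $O(1)$ successors, and is a successor of $O(1)$ leaders. For each pair
of successors of $y$ whose regions are disjoint, we store a strictly separating
hyperplane.

\paragraph{Query}
We start from the leader of level $0$. At a leader $y$, we test $q$ against each
stored hyperplane. If the region of a successor is not in the same open halfspace
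as $q$ for one of its hyperplanes, we eliminate that successor. We then move to
any surviving successor.

Suppose that $q$ lies in one of the pieces. We show by induction that the leader
$y$ reached at level $j$ has $\rho_j(q,y)\le2^{10}$. This holds at level $0$. Let
$z^*$ be the leader of the piece of $q$ at level $j+1$. Then
$\rho_{j+1}(q,z^*)\le4$, so $z^*$ is a successor of $y$. It survives, because its
region contains $q$. Any other survivor $z$ has a region that meets the region of
$z^*$, or else their hyperplane would have eliminated $z$. By (\ref{region}),
$\rho_{j+1}(q,z)\le4\cdot16^2=2^{10}$.

The leader $y$ reached at level $J$ is a sample of some $\sigma_F$, so
$b_y(u_F)=0$. Hence $b_q(u_F)\le2^{10}\varepsilon_J$, and so $b_q(u_F)=0$. This
says that $q$ is in the cone of $F$. We always check this last condition directly.
If it is false, or if no successor survives at some level, then no cone of
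$\mathcal F$ contains $q$.

\paragraph{Construction}
Suppose that we can evaluate $\varphi$. Then we can compare $\rho_j(x,y)$ with any
constant $\lambda$, since $b_x+\varepsilon_j\le\lambda(b_y+\varepsilon_j)$ holds on
$Q$ if and only if
\[ \varphi(\lambda y-x)\le\lambda\varphi(y)-\varphi(x)+(\lambda-1)\varepsilon_j . \]

Assume that levels $0,\dots,j$ are built. For a point $x$ and a constant $r$, a
{\em search} goes down from level $0$. At level $i$ it keeps those successors $y$ of
the leaders kept before for which $\rho_i(x,y)\le2r$. By Lemma~\ref{packing}, it keeps
$O(1)$ leaders at each level. Consider a piece whose sample $w$ has
$\rho_j(x,w)\le r$. Its leader at each level $i\le j$ is within $\rho_i\le2r$ of
$x$, and for $i>0$ is a successor of its leader at level $i-1$. So the search finds
the leader of this piece at level $j$.

To build level $j+1$, take the pieces in turn. A piece is assigned to an existing
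leader within $\rho_{j+1}\le2$ of its sample, if there is one. Otherwise its sample
becomes a leader, which we record with the piece's leader of level $j$. Each
leader has $O(1)$ records, by Lemma~\ref{packing}, so a search with $r=2$ finds all
the candidates. Afterwards, searches with $r=2^{12}$ give the successors.

Each separating hyperplane is found by linear programming in fixed dimension
\cite{Meg}, in time linear in the number of pieces in the two regions. Each region
occurs in $O(1)$ of these programs. We have thus obtained:

\begin{lemma}\label{partial}
A structure that locates a point among the cones of $\mathcal F$, or reports that it
is in none of them, can be built in $\Ot(|\mathcal F|)$ time with
$\Ot(|\mathcal F|)$ evaluations of $\varphi$. A query takes $\Ot(1)$ time and does
not evaluate $\varphi$.
\end{lemma}

\subsection{Following the flips}

Cones do not move, so this structure stays correct for its own cones when the
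polytope changes. We may therefore use the logarithmic method of Bentley and Saxe
\cite{BS}. The facets are distributed in buckets. Bucket $i$ has at most $2^i$
facets and its own structure. A destroyed facet is only marked dead. A query
visits all the buckets and returns the live facet that it finds.

To add a facet, take the smallest $i$ such that this facet and the live facets of
buckets $0,\dots,i$ number at most $2^i$. Move them all to a rebuilt bucket $i$.
By minimality, more than half of them are new or come from lower buckets. There
are $O(L)$ buckets, so the rebuilt buckets have total size $O(L)$ per facet added.

Rebuilding needs a simplicial polytope and its function $\varphi$. After a flip at
a critical value, we use $K_h$ for a short $h$ just beyond that value. Distinct
critical values are short, and so differ by at least $2^{-O(L)}$. We can therefore
choose $h$ so that $K_h$ has exactly the current facets, without knowing the next
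flip. To evaluate $\varphi_h$, we query the old buckets and test directly the
$O(1)$ facets that are still waiting to be added. This is why the hull is changed
one flip at a time.

\begin{lemma}\label{location}
Starting from a simplex, any sequence of $k$ flips of Section~\ref{algo} can be
followed in $\Ot(k+1)$ total time, so that a short point can be located in $\Ot(1)$
time at any moment.
\end{lemma}

\section{Analysis\label{ana}}

\subsection{Splits and merges\label{amort}}

Consider one epoch, and a point $p$ of a cluster that is being split. Let $U$ be
the unit ball of $\|\cdot\|_p$ when the cluster was created, and let $U'$ be this
ball now. Since $B$ only shrinks, $U'\subset U$.

The cluster was fresh and is now stale. By (\ref{near}) and (\ref{member}), one of
its vectors $e_i$ had $\|e_i\|_p\le2\eta$ then, and has $\|e_i\|_p>1/(4\Lambda)$
now. Let $e$ be the positive multiple of $e_i$ on the boundary of $U'$. Its old norm
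is at most $8\Lambda\eta=1/\Lambda$, so $\pm\Lambda e\in U$. By convexity, $U$
contains the sets $ke+\frac12U'$ for all integers $|k|\le\Lambda/2$. These have
disjoint interiors, and hence
\[ \vol(U)\ge\Lambda2^{-d}\,\vol(U')=4\,\vol(U'). \]
At all these moments, $p$ is a short interior point of a polytope with short facet
equations. The volumes therefore lie between $2^{-O(L)}$ and $2^{O(L)}$. So each
point takes part in $O(L)$ splits, however many merges happen in between.

For the merges, we use the potential
\[ \Phi=\sum_C|C|\log_2\frac n{|C|}\ \ge0 , \]
which starts at $n\log_2n$ at most. Splitting $C$ into $O(1)$ parts adds $O(|C|)$
to $\Phi$, and removing a cluster of one point does not increase it.

Suppose that we merge $T$ clusters of class $a$, with $N\ge2^aT$ points in all.
Before the merge, their sum $\sum|C|\log_2|C|$ is at most $N(a+1)$. Afterwards there
are at most $T_0=T/4$ clusters, by Lemma~\ref{merge}. By convexity, the sum is then
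at least $N\log_2(N/T_0)\ge N(a+2)$. Thus $\Phi$ decreases by at least $N$, and the
merges involve $O(nL)$ points in total.

A merge takes $O(T_0)$ locations per point. Each application of the cleaning rule
takes $O(T)$ further locations to test for staleness. This proves:

\begin{lemma}\label{total}
Cleaning terminates. In one epoch, all the splits and all the cleaning create
$\Ot(n)$ guards, and take $\Ot(n)$ time.
\end{lemma}

\subsection{Complexity}

A deletion starts with $O(1)$ ears and $\Ot(1)$ watched guards for each facet that
it destroys. It performs at most one flip for each facet that it creates. By
Lemmas~\ref{alarms} and~\ref{location}, each flip costs $\Ot(1)$ amortized time, and
each watched guard costs $\Ot(1)$ time. Guards created during the deletion are
counted by Lemma~\ref{total}.

A peeling starts with $\Ot(1)$ guards for each facet of the old layer. Let $P'$ be
the set of remaining input points, and let $Z'\subset Z$. The vertices of a facet
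of $\conv(P'\cup Z')$ consist of a subset of $Z$ and the vertices of a face, possibly
empty, of $\conv(P')$. Up to a constant factor, each of the intermediate hulls
therefore has no more facets than the new layer. By Lemma~\ref{flips}, the same
bound holds for the ears and flips.

These bounds also hold for an operation that fails, and the construction that
opens an epoch is a peeling with at most $n$ guards. So an epoch takes
$\Ot(n+f)$ time.

It remains to count the epochs. Use the coordinates $c_i$ of the frame computed at
the start of an epoch. By (\ref{frame}), the hull has volume $O(1)$ in these
coordinates. It contains the simplex $p_0\dots p_d$, and hence a cube of constant
side centered at the origin. At a failure, the origin is no longer interior to the
hull, so at least half of this cube has been lost. Each completed epoch thus
divides the volume of the hull by a constant larger than $1$. In the original
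coordinates this volume lies between $1/d!$ and $2^{O(L)}$, so there are $O(L)$
epochs.

An insertion costs one location, and one flip for each destroyed facet. We
conclude:

\begin{theorem}\label{main}
Let $d$ be fixed. Consider $n$ points in general position in $\R^d$, with integer
coordinates of $L$ bits. Their convex hull can be maintained deterministically and
on-line, in $(n+f)L^{O(d)}$ total time including the initial construction,
\begin{enumerate}
\item under any sequence of deletions and peelings;
\item or while the points are inserted in any order.
\end{enumerate}
In particular, all the convex layers can be computed in $(n+f)L^{O(d)}$ time, where
$f$ is their total number of facets.
\end{theorem}

For the last statement, we peel until at most $d$ points would be left; these
points, if any, form the last layer. Between operations, Lemma~\ref{location} also
decides in $L^{O(d)}$ time whether a short point lies in the hull, and returns a
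facet visible from it when it does not.

\subsection{Precision and degeneracies}

All computations are exact. The constants in the word ``short'' are fixed in the
following order. First come $Z$ and the origin, which are computed from input
points. Guards are integer combinations of input points with bounded coefficients,
and are never computed from earlier guards. Each critical value and each alarm
depends on $O(1)$ of these points. Next come the polytopes $K_h$, the normalized
queries $q$, the parameters $M$, $J$ and $m$, and last the samples. Building a bucket
requires locating vectors with more bits than the samples. The theorem of Frank
and Tardos brings them back to the fixed length of $q$, so there is no circularity.

General position is used to make every change a flip, and to keep clusters of
several points off the boundary. A degenerate input can be put in general position
by moving its $i$th point by $\tau(i,i^2,\dots,i^d)$, with $\tau=2^{-O(L)}$. Each
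orientation determinant then becomes a polynomial in $\tau$ whose leading
coefficient is a Vandermonde determinant. Theorem~\ref{main} applies to the perturbed
set, whose layers may differ from those of the original set.

\section{Lower bound\label{low}}

Theorem~\ref{main} does not allow insertions and deletions to be mixed. The following
conditional bound explains this. In Hopcroft's problem, we are given $n$ points and
$n$ lines in the plane, and we ask whether some point lies on some line. It can be
solved in $O(n^{4/3})$ time \cite{CZ}, and this is optimal in a restricted model
\cite{Eri}. No near-linear algorithm is known, even for integers of $O(\log n)$ bits.

As in Erickson's reduction to halfspace emptiness \cite{Eri2}, map each point
$(x,y)$ to $(x,y,x^2,xy,y^2)\in\R^5$. For a line $\ell$ with integer equation
$ax+by+c=0$, the square $(ax+by+c)^2$ is an affine function $g_\ell$ of the image. It
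is $0$ at an incidence and at least $1$ otherwise. Fix a box containing the images.
Choose a short simplex $T_\ell\subset\{g_\ell\ge1/2\}$ whose interior contains the part
of the box where $g_\ell\ge1$. Choose a short simplex $T_*$ whose interior contains the
box and all the $T_\ell$. Perturb all the points and vertices into general position,
and scale them to integers.

Start with the images and the vertices of $T_*$. For each line $\ell$, insert the six
vertices of $T_\ell$ and delete those of $T_*$. Check whether the hull is $T_\ell$, and
then undo these twelve updates in reverse order. The check fails exactly when
$\ell$ contains one of the points.

If there is no incidence, no image ever becomes a vertex. Every hull then has at most
twelve vertices, and $f=O(n)$. We may therefore give the structure the time allowed
for this value of $f$, and report an incidence if a check fails or the time runs out.

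\begin{theorem}
Suppose that the hull of $n$ points in $\R^5$ can be maintained deterministically
under any $O(n)$ insertions and deletions in $(n+f)^\alpha L^{O(1)}$ total time, where
$\alpha\ge1$. Then Hopcroft's problem on integers of $L$ bits can be solved in
$n^\alpha L^{O(1)}$ time.
\end{theorem}

\section{Conclusion}

For points of polylogarithmic precision in any fixed dimension, a convex hull can be
peeled, shrunk point by point, or grown point by point, in polylogarithmic amortized
time per point and per facet. The same guarantee for mixed updates would give a
near-linear algorithm for Hopcroft's problem.

We have not tried to reduce the constants or the power of $L$, and the algorithm has
not been implemented. The main remaining question is whether $L$ can be replaced by
$\log n$ for arbitrary real coordinates.

\end{document}
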